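\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\VV}{\mathcal V}
\newcommand{\Ci}{\mathcal C^\infty}
\newcommand{\Dp}{\mathcal D'}
\newcommand{\Ep}{\mathcal E'}
\newcommand{\Sc}{\mathcal S_c}
\newcommand{\dd}{\mathrm d}
\newcommand{\pp}{\mathfrak p}
\newcommand{\tA}{{}^t\!A}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{A short proof of top-degree solvability\\ for hypocomplex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
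\maketitle

\begin{abstract}
We use Baire's theorem and normal families to give a short proof of a theorem of Jahnke: on an orientable manifold without compact components, a hypocomplex structure that is locally solvable in degree one is globally solvable in top degree. The same argument gives closed range when there are compact components. It uses no Sobolev spaces, no theory of (DFS) spaces and no \v Cech cohomology. As an application, we recover the left-invariance of top-degree cohomology on compact Lie groups.

\medskip
\noindent\textbf{Keywords:} involutive structures, hypocomplexity, solvability, closed range.
\end{abstract}

\section{Introduction}

The objective of this note is to simplify the proof of the top-degree solvability theorem in Jahnke's dissertation \cite[Theorem 2.4.3]{J}. That theorem concerns a hypocomplex structure $\VV$ of rank $n$ on an orientable manifold $\Omega$ with no compact component. It asserts that local solvability in degree one implies $H^{p,n}_{\Ci}(\Omega;\VV)=0$ for all $p$. A companion result \cite[Theorem 2.6.5]{J} allows compact components and concludes that the top-degree operator has closed range. We obtain both from one argument.

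The model for these results is Malgrange's vanishing theorem on noncompact complex manifolds \cite{M}. Versions for CR manifolds were proved under concavity or subellipticity assumptions by Laurent-Thi\'ebaut and Leiterer \cite{LL}, by Brinkschulte, Hill and Nacinovich \cite{BHN}, and by Nacinovich and Porten \cite{NP}. Jahnke's hypotheses include no a priori estimate, and his methods draw on Serre \cite{S} and on Ramis, Ruget and Verdier \cite{RRV}. They were developed further by Cordaro and Jahnke \cite{CJ}. Our detailed comparisons refer to the text of \cite{J}.

To compare the proofs, let $m=\dim\Omega-n$. By duality, the problem concerns the operator
\[
\dd':\Ep(\Omega;\Lambda^{m-p,0})\longrightarrow\Ep(\Omega;\Lambda^{m-p,1}).
\]
In \cite{J} it is shown that a given Sobolev regularity of $\dd'u$ forces a Sobolev regularity of $u$ that does not depend on $u$. This requires local solvability with control of the Sobolev indices \cite[Remark 2.4.2]{J}. A homomorphism theorem for (DFS) spaces \cite[Theorem 2.1.2]{J} then converts regularity into solvability. The closed range theorem needs a second argument, with \v Cech cochains and Schwartz's theorem on compact perturbations.

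We never measure regularity. Instead, we take a single sequence $(u_j)$ with $(\dd'u_j)$ bounded, and show that $(u_j)$ is bounded modulo the kernel. Baire's theorem, applied to the space $\ell^1$ of coefficients of the series $\sum c_j\dd'u_j$, provides bounded local primitives. These differ from the $u_j$ by solutions, and a normal families argument finishes the proof. This is done in Section \ref{sec:main}, where the main result is Theorem \ref{thm:main}.

The tools are classical. The use of category to make local solvability uniform goes back to Grothendieck and appears in \cite{AFN,J}. The closed graph argument of Lemma \ref{lem:normal} is standard for hypoelliptic equations; compare \cite[Theorem 4.4.2]{H} and \cite[Section 2]{NP}. Normalizing a sequence and passing to a limit in the kernel is the usual way to prove closed range, and it occurs in \cite{J} too. Our contribution is to apply these devices directly to one sequence, which makes the intermediate theory unnecessary.

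The hypotheses of the theorem can be phrased with distributions or with smooth forms, and \cite{J} uses both. Section \ref{sec:main} needs only the first phrasing. So as not to rely on the equivalence proved in \cite{J}, we show in Section \ref{sec:smooth} that the smooth phrasing implies it. Section \ref{sec:lie} contains the application to compact Lie groups. Neither of these two sections is used in Section \ref{sec:main}.

\section{Preliminaries}

In this section, we recall the facts we need and state the hypotheses.

\subsection{Functional analysis}

Boundedness and convergence in a dual space, in particular for currents, refer to the weak topology. By the Banach--Steinhaus theorem, a bounded sequence in $\Dp$ has a convergent subsequence, and a bounded sequence in $\Ep$ has its supports in a fixed compact set. We use Baire's theorem in this form: if countably many closed, absolutely convex sets cover a Fr\'echet space, then one of them is a neighborhood of $0$.

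The next lemma is a form of Banach's closed range theorem.

\begin{lem}\label{lem:banach}
Let $A:E\to F$ be a continuous linear map of Fr\'echet spaces. Suppose that every sequence $(u_j)$ in $F'$ with $(\tA u_j)$ bounded becomes bounded after subtracting suitable elements of $\ker\tA$. Then $A(E)=(\ker\tA)^\perp$.
\end{lem}

\begin{proof}
The space $F_0=(\ker\tA)^\perp$ is closed and contains $A(E)$. Let $O$ be an absolutely convex neighborhood of $0$ in $E$. If some $f\in F_0$ lay in none of the sets $j\overline{A(O)}$, $j\geq1$, the Hahn--Banach theorem would give $u_j\in F'$ with $|\tA u_j|\le1$ on $O$ and $|\ip{u_j,f}|>j$. This contradicts the hypothesis, since elements of $\ker\tA$ vanish at $f$. By Baire's theorem, $\overline{A(O)}$ is therefore a neighborhood of $0$ in $F_0$. A continuous linear map of Fr\'echet spaces with this property for every $O$ is onto, by the Banach--Schauder lemma \cite[proof of Theorem 2.11]{R}.
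\end{proof}

\subsection{The complex and the hypotheses}

Let $\Omega$ be a smooth, paracompact, oriented manifold of dimension $N=m+n$, with a locally integrable structure $\VV$ of rank $n\geq1$. We follow the notation of \cite{T}. Each point $\pp$ is the origin of coordinates $(x,t)\in\mathbb R^m\times\mathbb R^n$ in which $\VV^\perp$ is spanned by the differentials of the components of
\[
Z=x+i\varphi(x,t),\qquad \varphi\text{ real},\quad\varphi(0)=0,\quad\varphi_x(0)=0.
\]
The vector fields $M_1,\dots,M_m,L_1,\dots,L_n$ dual to $\dd Z_1,\dots,\dd Z_m,\dd t_1,\dots,\dd t_n$ commute. On sections of $\Lambda^{p,q}$ we have
\begin{equation}\label{eq:local}
\dd'\sum_{|I|=p,\,|J|=q} f_{IJ}\,\dd Z_I\wedge\dd t_J=\sum_{I,J,j}(L_jf_{IJ})\,\dd t_j\wedge\dd Z_I\wedge\dd t_J .
\end{equation}
The pairing $\int u\wedge f$ identifies $\Ep(\Omega;\Lambda^{m-p,n-q})$ with the dual of $\Ci(\Omega;\Lambda^{p,q})$, and the transpose of $\dd'$ is $\pm\dd'$ \cite[Section VIII.1]{T}.

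A \emph{solution} is an $(r,0)$-current $u$ with $\dd'u=0$. We say that $\VV$ is \emph{hypocomplex} if (H) holds at every point, and \emph{locally solvable in degree one} if (S) holds at every point.
\begin{itemize}
\item[(H)] Every germ of a scalar solution at $\pp$ equals $h\circ Z$, with $h$ holomorphic near $0\in\C^m$.
\item[(S)] Every germ of a $\dd'$-closed $(0,1)$-current at $\pp$ equals $\dd'v$, with $v$ a distribution.
\end{itemize}
Condition (S) is the second of the four conditions in \cite[Proposition 2.4.1]{J}, for $q=1$. By \eqref{eq:local}, (H) and (S) apply coefficientwise to $(r,0)$- and $(r,1)$-currents.

Under (H), solutions are smooth. They also have \emph{unique continuation}: a solution on a connected open set that vanishes on a nonempty open subset is zero. Indeed, if $u=h\circ Z$ near a point $\pp$ in the closure of the interior of $\{u=0\}$, then $\partial^\alpha h(0)=M^\alpha u(\pp)=0$ for all $\alpha$, so $u=0$ near $\pp$.

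\section{Top-degree solvability}\label{sec:main}

In this section, we assume (H) and (S) at every point. We need three short lemmas.

\begin{lem}\label{lem:normal}
A sequence of solutions $(h_j)$ on an open set $U$ that is bounded in $\Dp$ is bounded in $\Ci$. In particular, if $h_j\to0$ in $\Dp$, then $h_j\to0$ locally uniformly.
\end{lem}

\begin{proof}
For $c\in\ell^1$, the series $\sum c_jh_j$ converges in $\Dp$ to a solution, which is smooth. The resulting map $\ell^1\to\Ci(U;\Lambda^{r,0})$ is continuous into $\Dp$, so it has closed graph and is continuous. The $h_j$ are the images of the unit vectors. The last claim follows from Ascoli's theorem.
\end{proof}

\begin{lem}\label{lem:lift}
Let $(g_j)$ be a bounded sequence of $\dd'$-closed $(r,1)$-currents on $\Omega$. Every point $\pp$ has an open neighborhood $U$ on which $g_j=\dd'v_j$ for a bounded sequence $(v_j)$ in $\Dp(U;\Lambda^{r,0})$.
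\end{lem}

\begin{proof}
For large integers $\nu$, let $U_\nu$ be the coordinate ball of radius $1/\nu$ about $\pp$, and put
\[
\mathcal B_\nu=\bigl\{v\in\Dp(U_\nu;\Lambda^{r,0}):\ |\ip{v,\psi}|\le\nu\|\psi\|_{\mathcal C^\nu}\text{ for all test forms $\psi$ on }U_\nu\bigr\}.
\]
Each $\mathcal B_\nu$ is absolutely convex and sequentially compact, and every $(r,0)$-current defined near $\pp$ restricts to an element of some $\mathcal B_\nu$. Hence the sets
\[
C_\nu=\Bigl\{c\in\ell^1:\ \textstyle\sum_j c_jg_j\big|_{U_\nu}\in\dd'\mathcal B_\nu\Bigr\}
\]
are closed and absolutely convex, and by (S) they cover $\ell^1$. By Baire's theorem, some $C_\nu$ contains a closed ball of radius $\varepsilon>0$ about $0$. Then $\varepsilon g_j|_{U_\nu}\in\dd'\mathcal B_\nu$ for all $j$.
\end{proof}

\begin{lem}\label{lem:supp}
Let $\Omega$ be connected. For each compact set $K_0\neq\emptyset$ there is a compact set $K$ such that $u\in\Ep(\Omega;\Lambda^{r,0})$ and $\supp\dd'u\subset K_0$ imply $\supp u\subset K$.
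\end{lem}

\begin{proof}
By unique continuation, $u$ vanishes on each component of $\Omega\setminus K_0$ that is not relatively compact in $\Omega$. It remains to see that the other components have relatively compact union. Let $K_1$ be a compact neighborhood of $K_0$. Only finitely many components meet the compact set $\partial K_1$. Each of the remaining ones lies in $K_1$, because it is connected and has a boundary point in $K_0$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\VV$ be a hypocomplex structure on an orientable manifold $\Omega$, and suppose that it is locally solvable in degree one. Then, for every $p$, the operator
\[
A=\dd':\Ci(\Omega;\Lambda^{p,n-1})\longrightarrow\Ci(\Omega;\Lambda^{p,n})
\]
has closed range. If $\Omega$ has no compact component, then $A$ is onto, that is, $H^{p,n}_{\Ci}(\Omega;\VV)=0$.
\end{thm}

\begin{proof}
We may assume that $p\le m$ and, working on each component separately, that $\Omega$ is connected. Put $r=m-p$ and fix a smooth positive density and a Hermitian metric on $\Lambda^{r,0}$. The kernel of $\tA$ is the space $\Sc$ of compactly supported $(r,0)$-solutions. If $\Omega$ is noncompact, $\Sc=0$ by unique continuation. If $\Omega$ is compact, $\Sc$ has finite dimension, since its unit ball for the supremum norm is compact by Lemma \ref{lem:normal}. It thus suffices to verify the hypothesis of Lemma \ref{lem:banach}.

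Let $(u_j)$ be a sequence in $\Ep(\Omega;\Lambda^{r,0})$ with $(\dd'u_j)$ bounded. Subtracting elements of $\Sc$, we may assume that every $u_j$ is orthogonal to $\Sc$. We shall show that $(u_j)$ is then bounded.

By Lemma \ref{lem:supp}, the $u_j$ are supported in one compact set $K$. By Lemma \ref{lem:lift}, we can cover $K$ by finitely many open sets $U_i$ on which
\[
u_j=v_{ij}+h_{ij},\qquad (v_{ij})_j\text{ bounded in }\Dp(U_i;\Lambda^{r,0}),\qquad\dd'h_{ij}=0 .
\]
Choose $\chi_i\in\Ci_c(U_i)$ with $\sum\chi_i=1$ near $K$. Then
\begin{equation}\label{eq:split}
u_j=\sum_i\chi_iv_{ij}+\sum_i\chi_ih_{ij},
\end{equation}
so it is enough to show that the numbers $\lambda_j=\max_i\sup|\chi_ih_{ij}|$ are bounded.

Suppose that $\lambda_j\to\infty$ along a subsequence. By \eqref{eq:split}, $u_j/\lambda_j$ is bounded, so a further subsequence converges to a current $u$ supported in $K$. We have $\dd'u=\lim\dd'u_j/\lambda_j=0$. Thus $u$ belongs to $\Sc$ and is orthogonal to $\Sc$, so $u=0$. It follows that
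\[
h_{ij}/\lambda_j=u_j/\lambda_j-v_{ij}/\lambda_j\longrightarrow0\quad\text{in }\Dp(U_i;\Lambda^{r,0}).
\]
By Lemma \ref{lem:normal}, this convergence is uniform on $\supp\chi_i$. That is impossible, because $\max_i\sup|\chi_ih_{ij}/\lambda_j|=1$.
\end{proof}

\begin{rmk}
For connected $\Omega$, the proof identifies the range of $A$ with $\Sc^\perp$. It uses only that solutions are smooth and have unique continuation, and that closed $(r,1)$-currents are locally exact. It therefore applies to any formally integrable structure with these three properties.
\end{rmk}

\section{A remark on the hypotheses}\label{sec:smooth}

In this section, we show that it is enough to assume (H) and (S) for smooth germs. Consequently, Theorem \ref{thm:main} holds with the definition of hypocomplexity given in \cite{J}, and under any one of the conditions of \cite[Proposition 2.4.1]{J}. These implications are known. The lemma below is a variant of the representation and approximation theorems of Baouendi and Treves \cite{BT}, \cite[Sections II.5 and II.6]{T}, and we prove it with their Gaussian kernel.

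Write $y=(x,t)$ and $W(y)=(Z(y),t)=y+i\Phi(y)$. After a dilation of $t$, we may assume that $\|\Phi'\|\le1/4$ on a small closed ball $\overline B$ about $\pp=0$. With the notation $w^2=\sum w_j^2$ for $w\in\C^N$, this gives
\begin{equation}\label{eq:phase}
\operatorname{Re}\,(W(y)-W(y'))^2\ge\tfrac12|y-y'|^2,\qquad y,y'\in B.
\end{equation}
Let $X_1,\dots,X_N$ denote $M_1,\dots,M_m,L_1,\dots,L_n$, and put $\Delta=\sum X_j^2$. Operators act on $(0,q)$-forms coefficientwise. In particular, $\Delta$ commutes with $\dd'$.

\begin{lem}\label{lem:rep}
Let $g$ be a $\dd'$-closed $(0,q)$-current near $\pp$. There is an open neighborhood $U$ of $\pp$ on which, for every $k$, we can write $g=\Delta^lf+e$ for some $l$, with $e$ smooth and closed, and with $f$ a limit in $\mathcal C^k(U)$ of smooth closed forms.
\end{lem}

\begin{proof}
Shrink $B$ so that $g$ is defined on it, and write $\dd W=\det W'(y)\,\dd y$. For $v\in\Ep(B)$ and $s>0$, define an entire function $\Gamma_sv$ and a smooth function $G_sv$ by
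\[
\Gamma_sv(w)=(4\pi s)^{-N/2}\int e^{-(w-W(y))^2/4s}\,v(y)\,\dd W(y),\qquad G_sv=(\Gamma_sv)\circ W .
\]
Stokes' theorem gives $\int X_j\psi\,\dd W=0$ for test functions $\psi$. Hence $\Gamma_sX_jv=\partial_{w_j}\Gamma_sv$, and $G_s$ commutes with $X_j$. The heat equation for the kernel gives $\partial_sG_sv=\Delta G_sv$.

We claim that $G_sv\to v$ as $s\to0$. For a test function $\psi$, substitute $y'=y+\sqrt s\,\eta$ in the integral defining $G_s\psi(y)$. By \eqref{eq:phase} and dominated convergence, $G_s\psi(y)$ is uniformly bounded and tends to
\[
\psi(y)\,(4\pi)^{-N/2}\det W'(y)\int e^{-(W'(y)\eta)^2/4}\,\dd\eta=\psi(y).
\]
The last equality holds with any real matrix $P$ near $I$ in place of $W'(y)$, hence for all complex $P$ with $\|P-I\|<1/3$ by analytic continuation. Since $G_s$ commutes with the $X_j$, the convergence holds in $\Ci(B)$. The claim follows because $G_s$ is symmetric with respect to $\dd W$. Taylor's formula for $s\mapsto G_sv$, centered at $s=1$, now gives
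\begin{equation}\label{eq:taylor}
v=\sum_{j<l}\frac{(-1)^j}{j!}\Delta^jG_1v+\frac{(-1)^l}{(l-1)!}\,\Delta^l\int_0^1s^{l-1}G_sv\,\dd s .
\end{equation}

Take $v=\chi g$, with $\chi\in\Ci_c(B)$ equal to $1$ near $0$. Write $w=(z,\tau)\in\C^m\times\C^n$ and identify $\dd t_J$ with $\dd\tau_J$. The current $\dd'v$ vanishes near $0$. By \eqref{eq:phase}, there is therefore a polydisc $D$ about $0$ on which the $\dd_\tau$-closed forms $\Gamma_s\dd'v=\dd_\tau\Gamma_sv$ are bounded, uniformly for $0<s\le1$. The radial homotopy in $\tau$ gives uniformly bounded holomorphic forms $b_s$ on $D$, continuous in $s$, with $\dd_\tau b_s=\Gamma_s\dd'v$.

Let $U$ be a ball about $0$ on which $\chi=1$ and such that $W(\overline U)\subset D$. The forms $g_s=G_sv-b_s\circ W$ are smooth and closed on $U$. Given $k$, the finite order of $v$, \eqref{eq:phase} and Cauchy's estimates yield $\|g_s\|_{\mathcal C^k(U)}\le Cs^{-a}$ for some $a>0$. For an integer $l>a$, the form
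\[
f=\frac{(-1)^l}{(l-1)!}\int_0^1s^{l-1}g_s\,\dd s
\]
is the limit in $\mathcal C^k(U)$ of the same integrals over $[\varepsilon,1]$, which are smooth and closed. Finally, $e=g-\Delta^lf$ is closed, and it is smooth by \eqref{eq:taylor}.
\end{proof}

\begin{prp}
If \textup{(H)}, respectively \textup{(S)}, holds at $\pp$ for smooth germs, then it holds at $\pp$.
\end{prp}

\begin{proof}
Let $g$ be a closed $(0,q)$-current near $\pp$, with $q=0$ for (H) and $q=1$ for (S). Take $U$ from Lemma \ref{lem:rep}, and $U_\nu\subset U$ and $\mathcal B_\nu$ as in Lemma \ref{lem:lift}. For $q=1$, put $\mathcal K_\nu=\dd'\mathcal B_\nu$. For $q=0$, let $\mathcal K_\nu$ consist of the functions $h\circ Z$ on $U_\nu$, with $h$ holomorphic and $|h|\le\nu$ on $\{|z|<2/\nu\}$. In both cases, $\mathcal K_\nu$ is absolutely convex and sequentially compact in $\Dp$.

By hypothesis, every smooth closed $(0,q)$-form on $U$ restricts to an element of some $\mathcal K_\nu$. Baire's theorem, in the Fr\'echet space of these forms, gives $\nu$ and $k$ such that all those of small enough $\mathcal C^k(U)$ norm restrict to elements of $\mathcal K_\nu$. Write $g=\Delta^lf+e$ with this $k$. Passing to the limit, we see that $f|_{U_\nu}$ lies in a multiple of $\mathcal K_\nu$. Thus $f$ has the required form, $h\circ Z$ or $\dd'v$, and $\Delta$ preserves this form. The smooth term $e$ has it by hypothesis.
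\end{proof}

\section{Application to compact Lie groups}\label{sec:lie}

Let $G$ be a compact connected Lie group. A complex subalgebra $\mathfrak h$ of its complexified Lie algebra defines a left-invariant structure. Denote by $H_L^{p,q}(G;\mathfrak h)$ the cohomology of the subcomplex of left-invariant forms. We recover \cite[Theorem 3.4.5]{J}, using the averaging of Chevalley and Eilenberg \cite{CE} but no Hodge theory.

\begin{cor}
Suppose that $\mathfrak h$ is hypocomplex and that the operator $A$ of Theorem \ref{thm:main} has closed range, as it does under \textup{(S)}. Then the natural map $H_L^{p,n}(G;\mathfrak h)\to H^{p,n}_{\Ci}(G;\mathfrak h)$ is an isomorphism.
\end{cor}

\begin{proof}
Lemma \ref{lem:normal} uses only (H), so the scalar solutions on $G$ form a finite-dimensional algebra. Each of them is then a root of a nonzero polynomial, and hence constant.

Let $u\in\Sc$ and $X\in\mathfrak h$. Then $\iota_Xu=0$ and $\iota_X\dd u=0$, so the Lie derivative $\mathcal L_Xu$ vanishes. Right-invariant vector fields commute with $X$, so the values of $u$ on them are scalar solutions, hence constants. Thus $u$ is right-invariant, and $\mathcal L_Yu=0$ for every left-invariant field $Y$. It follows that $\iota_{[Y,X]}u=\mathcal L_Y\iota_Xu-\iota_X\mathcal L_Yu=0$. Together with $\mathcal L_Xu=0$, this shows that the values of $u$ on left-invariant fields are scalar solutions as well. So $u$ is left-invariant.

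Let $f^\flat$ be the Haar average of the left translates of a smooth $(p,n)$-form $f$. By the invariance just proved, $f-f^\flat\in\Sc^\perp$. Since $A$ has closed range, $\Sc^\perp$ is its range, which gives surjectivity. Injectivity holds because averaging commutes with $\dd'$.
\end{proof}

\end{document}
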